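\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{{\oplus}}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}}

\title{Linear convergence and density thresholds for the multimarginal Sinkhorn algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multimarginal Sinkhorn algorithm rescales a nonnegative kernel until its $k$ marginals
take prescribed values. On general probability spaces it is known to converge linearly when
the kernel is bounded away from zero. This hypothesis fails for the Coulomb cost, one of the
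main applications of the algorithm, and for every problem with hard constraints.

We prove that, for a bounded kernel, the marginals converge linearly in the uniform norm if
and only if the Schr\"odinger system has a bounded solution. We then determine how dense a
kernel must be to guarantee a rate that is independent of the underlying spaces. If density
is measured on the sections obtained by fixing $\ell$ coordinates, the threshold is
$1-(1-1/k)^{k-\ell}$. Above it, $O(\log(1/\eps))$ iterations give error $\eps$. At it,
$\Omega(1/\eps)$ iterations can be necessary. We also find the exact thresholds for supports
that are built one coordinate at a time.

As an application, we settle the question of linear convergence for the Coulomb cost. For $k$
particles whose common marginal has more than $k$ points in its support, convergence is linear
in the uniform norm exactly when every atom has mass less than $1/k$.
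\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k\ge2$, let $(X_1,\mu_1),\dots,(X_k,\mu_k)$ be probability spaces with product $(X,\mu)$,
and let $K:X\to[0,1]$ be a measurable kernel. For a tuple $u=(u_1,\dots,u_k)$ of functions
$u_i:X_i\to\mathbb R$, called potentials, write
\[
 \op u(x)=\sum_{i=1}^k u_i(x_i),\qquad m_i(u)(x_i)=\int e^{\op u}K\dd\mu_{-i},
\]
where $\mu_{-i}$ is the product of the measures other than $\mu_i$. The multimarginal scaling
problem asks for a solution of the \emph{Schr\"odinger system} $m_1(u)=\dots=m_k(u)=1$. On
finite spaces, this is the problem of scaling a nonnegative array to prescribed slice sums.
For $K=e^{-c/\sigma}$, a bounded solution gives the entropically regularized optimal transport
plan $e^{\op u}K\mu$ for the cost $c$.

The standard method is the Sinkhorn algorithm, or iterative proportional fitting, which
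corrects the marginals one at a time. It starts from $u^{(0)}=0$. In iteration $t\ge1$ it takes
the index $i=i(t)\in[k]$ with $i\equiv t\pmod k$, sets
\[
 u_i^{(t)}=u_i^{(t-1)}-\log m_i\bigl(u^{(t-1)}\bigr),
\]
and keeps the other potentials. We measure the error in the uniform norm,
\[
 \eps_t=\max_{i\in[k]}\bigl\Vert m_i(u^{(t)})-1\bigr\Vert_\infty ,
\]
and say that the algorithm \emph{converges linearly} if $\eps_t\le Ce^{-ct}$ for some $C,c>0$.

On finite spaces the algorithm converges whenever the problem is feasible~\cite{Csi75}, and it
converges linearly if an exact scaling exists~\cite{LT92}. That rate depends on the instance,
and the explicit bounds of~\cite{LHCJ22} are polynomial in $1/\eps$. Already for
$n\times n\times n$ arrays, the potentials of a high-precision solution can be exponentially
large in $n$~\cite{FR21}. On general spaces the basic results assume $\inf K>0$, that is, a
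bounded cost. Under this assumption Carlier and Laborde~\cite{CL20} proved that the
Schr\"odinger system is well posed, Di Marino and Gerolin~\cite{DG20} proved convergence of the
algorithm, and Carlier~\cite{Car22} proved a linear rate.

More is known for $k=2$, where one can use Hilbert's projective metric~\cite{FL89}, also for
some unbounded costs~\cite{Eck23}. For $n\times n$ matrices with zeros, He~\cite{He25} proved
that $O(\log(n/\eps))$ iterations suffice if a fraction $\gamma>1/2$ of each row and column is
comparable to the largest entry, and that this fails for $\gamma<1/2$. These arguments are
specific to two marginals.

A main source of problems with many marginals is density functional theory. There the cost is
the Coulomb energy $\sum_{i<l}\abs{x_i-x_l}^{-1}$, and the algorithm has been used for it since
the work of Benamou, Carlier and Nenna~\cite{BCN16}. The corresponding variational problems
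are studied in~\cite{CCL84,CDS19,GKR20}. However, the kernel vanishes on the diagonals, so the
results of~\cite{DG20,Car22} do not apply. To our knowledge, the following questions have
remained open for $k\ge3$:
\begin{itemize}
\item For which bounded kernels does the algorithm converge linearly? In particular, does it
do so for the Coulomb cost?
\item How many zeros can be allowed if the rate is to be independent of the spaces?
\end{itemize}

\subsection{Main Results}
We answer both questions for the error $\eps_t$. We always assume that each function $m_i(0)$
is bounded away from zero. This is necessary for a bounded solution to exist, and it makes
every iterate $u^{(t)}$ bounded. It holds automatically in
Theorems~\ref{thm-ext}--\ref{thm-coulomb}. Relations between functions are understood almost
everywhere, and $\eps\in(0,1/2]$.

\head{Upper bounds.}
The first theorem characterizes linear convergence, with no assumption on the support of $K$.

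\begin{theorem}\label{thm-char}
The following are equivalent.
\begin{enumerate}
\item The Schr\"odinger system has a bounded solution.
\item The Sinkhorn algorithm converges linearly.
\item $\sum_t\eps_t<\infty$.
\end{enumerate}
If they hold, then $u^{(t)}$ converges uniformly, at a geometric rate, to a solution.
\end{theorem}

The next two theorems give explicit rates under conditions that can be read off the kernel.
For $I\subseteq[k]$, put $X_I=\prod_{i\in I}X_i$. Let $\rho\in(0,1]$.

We call $K$ \emph{$(\gamma_1,\dots,\gamma_{k-1};\rho)$-extendable} if there are measurable sets
$G_I\subseteq X_I$, for all nonempty $I\subseteq[k]$, such that $G_{\{i\}}=X_i$ for all $i$,
$K\ge\rho$ on $G_{[k]}$, and
\[
 \mu_l\bigl\{y\in X_l:(x,y)\in G_{I\cup\{l\}}\bigr\}\ge\gamma_{\abs I}
 \qquad\text{for all } l\notin I\text{ and almost all }x\in G_I .
\]
Thus an allowed choice of $j$ coordinates can be continued in at least a $\gamma_j$ fraction
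of the possible ways.

\begin{theorem}\label{thm-ext}
Let $\eta>0$, and let $K$ be $(\gamma_1,\dots,\gamma_{k-1};\rho)$-extendable with
$\gamma_j\ge1-j/k+\eta$ for all $j$. Then $\eps_t\le\eps$ for all
\[
 t\ge(\rho\eta)^{-C(k)}\log(1/\eps),
\]
where $C(k)=k^{O(k^2)}$ depends only on $k$.
\end{theorem}

For $1\le\ell\le k-1$, we call $K$ \emph{$(\gamma,\rho)$-dense of order $\ell$} if, after fixing
any $\ell$ coordinates, the set where $K\ge\rho$ has measure at least $\gamma$ in the remaining
$k-\ell$ coordinates. Define
\[
 \gamma^*(k,\ell)=1-\Bigl(1-\frac1k\Bigr)^{k-\ell}.
\]

\begin{theorem}\label{thm-dense}
Let $\eta>0$, and let $K$ be $(\gamma,\rho)$-dense of order $\ell$ with
$\gamma\ge\gamma^*(k,\ell)+\eta$. Then $\eps_t\le\eps$ for all
\[
 t\ge\Bigl(\frac{k}{\rho\eta}\Bigr)^{Ck^6/\eta}\log(1/\eps),
\]
where $C$ is an absolute constant.
\end{theorem}

Neither bound involves the spaces or the marginals. In particular, for fixed $k,\rho,\eta$, a
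dense $n\times\dots\times n$ array is scaled to unit slice sums, with total $\ell_1$-error
$\eps$, in $O(\log(n/\eps))$ iterations. The number of arithmetic operations is then nearly
linear in the input size $n^k$. For $k=2$ both thresholds equal $1/2$, as in~\cite{He25}.

We do not claim that the dependence on $k$, $\rho$ and $\eta$ is optimal. Density of order
$k-1$ is a special case of extendability, so for $\ell=k-1$ and fixed $k$ the bound is
polynomial in $1/\eta$. We do not know whether this is also true for $\ell<k-1$.

Theorems~\ref{thm-char}--\ref{thm-dense} are proved in Section~\ref{sec-upper}.

\head{Lower bounds.}
All of the above thresholds are exact.

\begin{theorem}\label{thm-lower}
Let $1\le j\le k-1$, and let $n$ be a multiple of $k$. There is a kernel $K:[n]^k\to\{0,1\}$
with the following properties for the uniform marginals.
\begin{enumerate}
\item The support of $K$ carries a coupling of the marginals.
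\item $K$ is $(\gamma_1,\dots,\gamma_{k-1};1)$-extendable with $\gamma_j=1-j/k$, and with
$\gamma_l\ge1-l/k+1/k$ for $l\ne j$.
\item If $j=k-1$, then $K$ is $(\gamma^*(k,\ell),1)$-dense of order $\ell$ for every $\ell$.
\item $\eps_t\ge 1/(j(2t+3))$ for every $t\ge1$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec-lower}.

\head{An application.}
Let $\mu_1,\dots,\mu_k$ be Borel probability measures on $\mathbb R^d$, let $\sigma>0$, and let
$w:[0,\infty)\to[0,\infty]$ be nonincreasing. Consider the repulsive kernel
\[
 K(x)=\exp\Bigl(-\frac1\sigma\sum_{i<l}w(\abs{x_i-x_l})\Bigr).
\]
This includes the Coulomb and Riesz costs, as well as hard spheres.

\begin{theorem}\label{thm-coulomb}
The following hold for this kernel.
\begin{enumerate}
\item Let $r,\eta>0$ and $w(r)<\infty$. Suppose that every open ball of radius $r$ has
$\mu_i$-measure at most $1/k-\eta$, for every $i$. Then $\eps_t\le\eps$ for all
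\[
 t\ge\bigl(\eta^{-1}e^{k^2w(r)/\sigma}\bigr)^{C(k)}\log(1/\eps).
\]
\item Let $w(s)=1/s$ and $\mu_1=\dots=\mu_k=\nu$, where the support of $\nu$ has more than $k$
points. Then the algorithm converges linearly if and only if every atom of $\nu$ has mass
less than $1/k$.
\end{enumerate}
\end{theorem}

In particular, convergence is linear for every absolutely continuous marginal and every
$\sigma>0$, with no moment or regularity assumption. The bound in (1) also does not deteriorate
when a discretization is refined. The same condition on atoms appears in the work of Colombo,
Di Marino and Stra~\cite{CDS19} on the unregularized problem. The proof is in
Appendix~\ref{app}.

\subsection{Technique Overview}
We use Carlier's observation~\cite{Car22} that bounded iterates and strong concavity of the dual
objective give a linear rate. When $\inf K>0$, both properties follow by comparing $K\mu$ with
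the product measure. Our task is to obtain them when $K$ vanishes.

\head{Bounding the potentials.}
For dense kernels, strong concavity comes from a robust Hall-type inequality, stated
as~\eqref{eq-H} below. We prove it by making two arguments about fractional matchings in
hypergraphs quantitative. One is the greedy argument of Keevash and Mycroft~\cite{KM15}, where
the sequence $1-j/k$ arises. The other is the reduction to small deviations of independent sums
due to Alon et al.~\cite{AFH12}. Well-spread fractional matchings in dense hypergraphs are
also studied in~\cite{KSW24}.

Inequality~\eqref{eq-H} alone gives an iteration bound that is exponential in $1/\eta$. To make
it polynomial, we split the run into two phases, as He~\cite{He25} does for matrices. An
iteration with large error increases the dual objective substantially. When the error is small,
we round each potential up to $k$ levels. The $k^2$ levels satisfy a system of inequalities with
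coefficients $0$ and $\pm1$. The margin $\eta$ is needed only to show that a linear function is
bounded on this system, and it enters the right-hand sides only logarithmically. Cramer's rule
then gives the bound.

For Theorem~\ref{thm-char} we use the Fredholm property of the linearized system, as
in~\cite{CL20}. A kernel with zeros may admit nonconstant tuples $z$ with $\op z=0$ on its
support. These form a finite-dimensional space, and we bound the iterates modulo this space.

\head{Slow convergence at the threshold.}
The examples are the space barriers of~\cite{KM15}. For $k=2$ they reduce to the triangular
pattern whose slow convergence is classical; see~\cite{KK93}. The scaling factors must tend to
infinity, and we show that each iteration increases them by at most a constant.

\section{Preliminary}

\head{Notation.}
Indices of marginals are taken modulo $k$. A \emph{tuple} is a $k$-tuple $f$ of bounded
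measurable functions $f_i:X_i\to\mathbb R$. Put $f_i^\circ=f_i-\int f_i\dd\mu_i$ and
\[
 E(f)=\sum_i\int f_i\dd\mu_i,\qquad
 N(f)=\sum_i\norm{f_i^\circ}_1,\qquad
 \Gamma(f)=\sum_i\log\int e^{f_i^\circ}\dd\mu_i .
\]
By Jensen's inequality, every term of $\Gamma(f)$ is nonnegative, and
$\norm{f_i^\circ}_1=2\int(f_i^\circ)_+\le2\log(1+\int e^{f_i^\circ})$. Hence
\begin{equation}\label{eq-NG}
 N(f)\le2\Gamma(f)+2k .
\end{equation}

\head{Tools about the Sinkhorn algorithm.}
Write $p_t=e^{\op u^{(t)}}K$, $m_i^{(t)}=m_i(u^{(t)})$ and $D_t=E(u^{(t)})$. For $t\ge1$ we have
$m_{i(t)}^{(t)}=1$, so $p_t$ is a probability density and $D_t$ is the value of the dual
objective.

\begin{lemma}\label{lem-basic}
We have $0\le D_1\le D_2\le\cdots$. For $t>k$ and $l\in[k]$,
\begin{equation}\label{eq-l1}
 \bigl\Vert m_l^{(t)}-1\bigr\Vert_1^2\le2k(D_t-D_{t-k}).
\end{equation}
If moreover $p_s\le W$ for $t-k<s\le t$, then
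\begin{equation}\label{eq-linf}
 \eps_t^2\le2kW^2(D_t-D_{t-k}).
\end{equation}
\end{lemma}

\begin{proof}
Let $r_s=m_{i(s)}^{(s-1)}$, so that $p_{s-1}=r_sp_s$ and
$D_s-D_{s-1}=-\int\log r_s\dd\mu_{i(s)}$. Since $r_1\le1$, we have $D_1\ge0$. For $s\ge2$, the
function $r_s$ is a probability density, and Pinsker's inequality gives
$D_s-D_{s-1}\ge\frac12\norm{r_s-1}_1^2$.

Let $t'\in(t-k,t]$ satisfy $i(t')=l$. Then
\[
 \bigl|m_l^{(t)}-1\bigr|\le\sum_{s=t'+1}^t\int p_s\abs{r_s-1}\dd\mu_{-l}.
\]
The term with index $s$ has integral $\norm{r_s-1}_1$, because the $i(s)$-th marginal of $p_s$
is $1$. If $p_s\le W$, then this term is at most $W\norm{r_s-1}_1$ pointwise, because
$i(s)\ne l$. Both claims now follow from the Cauchy--Schwarz inequality.
\end{proof}

\head{Rearrangements.}
Replacing each $X_i$ by $X_i\times[0,1]$ changes neither the iterates nor the density
hypotheses. So we may assume in the proofs of Theorems~\ref{thm-ext} and~\ref{thm-dense} that the
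spaces have no atoms. For a tuple $f$, let $F_i:(0,1)\to\mathbb R$ be the nonincreasing
rearrangement of $f_i$. There are nested \emph{top sets} $S_i(s)\subseteq X_i$ of measure $s$
such that $f_i\ge F_i(s)$ on $S_i(s)$, $f_i\le F_i(s)$ off $S_i(s)$, and
$\int_{S_i(s)}f_i\dd\mu_i=\int_0^sF_i$.

\head{A small-deviation inequality.}
The following sharp form of Feige's inequality~\cite{Fei06} is used only for
Theorem~\ref{thm-dense}. The case $m=1$ is Markov's inequality, and the cases $m\le4$ follow
from the work of Samuels~\cite{Sam66,Sam68}. The general case is a recent result of Fu et
al.~\cite{FHW26}.

\begin{theorem}\label{thm-feige}
Let $Y_1,\dots,Y_m$ be independent nonnegative random variables with means at most $1$, let
$Y$ be their sum, and let $\ell\ge1$. Then
\[
 \Pr[Y<\mathbf EY+\ell]\ge\Bigl(1-\frac1{m+\ell}\Bigr)^m .
\]
\end{theorem}

\section{Upper bounds}\label{sec-upper}

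Theorems~\ref{thm-char}, \ref{thm-ext} and~\ref{thm-dense} will all be deduced from the
following criterion.

\begin{theorem}\label{thm-crit}
Let $W\ge k$, and assume the following.
\begin{enumerate}
\item[(a)] $D_t\le W$ for all $t$.
\item[(b)] For every tuple $h$ and every $t\ge1$,
\[
 \sum_i\int h_i\bigl(1-m_i^{(t)}\bigr)\dd\mu_i\le W\eps_t\int\abs{\op h}K\dd\mu .
\]
\item[(c)] If $t>2k$ and $D_t-D_{t-2k}\le1/W$, then $|\op u^{(t)}|\le\log W$ on $\{K>0\}$.
\end{enumerate}
Then $\eps_t\le\eps$ for all $t\ge CW^7\log(W/\eps)$, where $C$ is an absolute constant.
\end{theorem}

\subsection{Geometric Decay of the Error}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
Put $g_t=\lim_sD_s-D_t\in[0,W]$. Call a time $t$ \emph{balanced} if $|\op u^{(t)}|\le\log W$
on $\{K>0\}$. Since $D_t$ converges, all large times are balanced by (c).

Let $t$ and $s$ be balanced. Put $h=u^{(s)}-u^{(t)}$ and $y=\int\abs{\op h}K\dd\mu$. By Taylor's
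formula and $\int K\dd\mu\le1$,
\[
 0=\int(p_s-p_t)\dd\mu\ge\int(\op h)\,p_t\dd\mu+\frac1{2W}\int(\op h)^2K\dd\mu
 \ge\int(\op h)\,p_t\dd\mu+\frac{y^2}{2W}.
\]
Together with (b), this gives
\[
 D_s-D_t=\sum_i\int h_i\bigl(1-m_i^{(t)}\bigr)\dd\mu_i+\int(\op h)\,p_t\dd\mu
 \le W\eps_ty-\frac{y^2}{2W}\le\frac{W^3\eps_t^2}2 .
\]
Letting $s\to\infty$, we obtain
\begin{equation}\label{eq-gap}
 g_t\le W^3\eps_t^2/2\qquad\text{for every balanced }t\ge1 .
\end{equation}

Now let $t>3k$. Suppose first that $g_{t-3k}-g_t\le1/W$. Then all times in $(t-k,t]$ are
balanced by (c), so~\eqref{eq-linf} gives
\begin{equation}\label{eq-err}
 \eps_t^2\le2W^3(g_{t-3k}-g_t).
\end{equation}
By~\eqref{eq-gap}, it follows that $g_t\le W^6(g_{t-3k}-g_t)$. If instead $g_{t-3k}-g_t>1/W$,
the same inequality holds because $g_t\le W$. Thus
\[
 g_t\le(1+W^{-6})^{-1}g_{t-3k}\qquad\text{for all }t>3k.
\]
Hence $g_{t-3k}\le\eps^2/(2W^3)$ for all $t\ge CW^7\log(W/\eps)$. For such $t$ the first case
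applies, and~\eqref{eq-err} gives $\eps_t\le\eps$.
\end{proof}

\subsection{Kernels with a Bounded Solution}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
Clearly (2) implies (3). If $\eps_{t-1}\le1/2$, then iteration $t$ changes the potentials by at
most $2\eps_{t-1}$ in the uniform norm. So under (3) the iterates converge uniformly, and their
limit is a bounded solution. Under (2) this convergence is geometric. It remains to show that
(1) implies (2).

Let $u^*$ be a bounded solution, and put $p^*=e^{\op u^*}K$ and $\pi^*=p^*\mu$. Below, $C$
denotes constants that depend only on the spaces, $K$ and $u^*$. We write
$\norm f_1=\sum_i\norm{f_i}_1$.

\emph{Step 1: the linearized system.}
Let $\mathcal H=\bigoplus_iL^2(\mu_i)$, and define $A:\mathcal H\to L^2(\pi^*)$ by $Af=\op f$.
The $i$-th component of $A^*Af$ is the conditional expectation of $\op f$ given $x_i$ under
$\pi^*$. Thus $A^*A=\mathrm{Id}+T$, where
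\[
 (Tf)_i(x)=\sum_{l\ne i}\int p^*_{il}(x,y)f_l(y)\dd\mu_l(y)
\]
and $p^*_{il}$ is the density of $(x_i,x_l)$ under $\pi^*$. These densities are bounded. So $T$
is Hilbert--Schmidt, and $\norm{(Tf)_i}_\infty\le C\norm f_1$. Therefore
$\mathcal Z=\ker A=\ker(\mathrm{Id}+T)$ is finite-dimensional and consists of bounded tuples,
and $\mathrm{Id}+T$ is bounded below on $\mathcal Z^\perp$.

We claim that for every tuple $f$ there is $z\in\mathcal Z$ with
\begin{equation}\label{eq-fred}
 \norm{f-z}_1\le C\int\abs{\op f}\dd\pi^* .
\end{equation}
Let $g=(\mathrm{Id}+T)f$. Then $\norm g_1\le k\int\abs{\op f}\dd\pi^*$ and
$(\mathrm{Id}+T)(f-g)=-Tg$. If $z$ is the orthogonal projection of $f-g$ onto $\mathcal Z$, then
$\norm{f-g-z}_{\mathcal H}\le C\norm{Tg}_{\mathcal H}\le C\norm g_1$. This proves~\eqref{eq-fred}.

\emph{Step 2: conditions (a) and (b).}
The left side of (b) equals $\int(\op h)(p^*-p_t)\dd\mu$. It is therefore unchanged when an
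element of $\mathcal Z$ is subtracted from $h$, and~\eqref{eq-fred} bounds it by
$C\eps_t\int\abs{\op h}K\dd\mu$.

Put $\psi_t=\op(u^{(t)}-u^*)$ for $t\ge1$. Then $\int e^{\psi_t}\dd\pi^*=1$ and
$\int\psi_t\dd\pi^*=D_t-E(u^*)$. Jensen's inequality gives $D_t\le E(u^*)$, which is (a).

\emph{Step 3: condition (c).}
Since $D_t\ge0$, we have
\[
 \int\abs{\psi_t}\dd\pi^*=2\int(\psi_t)_+\dd\pi^*-\int\psi_t\dd\pi^*\le2+E(u^*).
\]
By~\eqref{eq-fred}, there are $z^{(t)}\in\mathcal Z$ such that $v^{(t)}=u^{(t)}-u^*-z^{(t)}$
satisfies $\Vert v^{(t)}\Vert_1\le C$. For $i=i(t)$, the identity $m_i^{(t)}=1$ reads
\begin{equation}\label{eq-update}
 e^{-v_i^{(t)}(x_i)}=\int\exp\Bigl(\sum_{l\ne i}v_l^{(t)}\Bigr)p^*\dd\mu_{-i}.
\end{equation}
For fixed $x_i$, the function $p^*$ is a probability density bounded by $C$. Hence Jensen's
inequality gives $v_{i(t)}^{(t)}\le C$.

Now let $t\ge k$ and $i\in[k]$, and let $s\in(t-k,t]$ satisfy $i(s)=i$. Since
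$u_i^{(t)}=u_i^{(s)}$, we have $v_i^{(t)}-v_i^{(s)}=z_i^{(s)}-z_i^{(t)}$. This function has
$L^1$-norm at most $C$, and it lies in a fixed finite-dimensional space of bounded functions.
Thus
\begin{equation}\label{eq-transfer}
 \bigl\Vert v_i^{(t)}-v_i^{(s)}\bigr\Vert_\infty\le C .
\end{equation}
It follows that all components of $v^{(t)}$ are at most $C$ for $t\ge k$.
Then~\eqref{eq-update} gives $v_{i(t)}^{(t)}\ge-C$ for $t\ge k$. By~\eqref{eq-transfer}, all
components are at least $-C$ for $t\ge2k$. Since $\op u^{(t)}=\op u^*+\op v^{(t)}$ on $\{K>0\}$,
condition (c) holds for large $W$. Theorem~\ref{thm-crit} now gives (2).
\end{proof}

\subsection{A Robust Hall Inequality}
The explicit bounds rest on two properties of the kernel.

\begin{definition}
Let $\alpha,\delta\in(0,1/3]$. We call $K$ \emph{$(\alpha,\delta)$-robust} if, for every tuple
$f$ and every $i\in[k]$,
\begin{align}
 \int(\op f)_+K\dd\mu&\ge\alpha\bigl(E(f)+\delta N(f)\bigr),\label{eq-H}\\
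 \int\exp\Bigl(\sum_{l\ne i}f_l^\circ\Bigr)K\dd\mu_{-i}&\ge\alpha e^{-kN(f)}
 \qquad\text{on }X_i.\label{eq-S}
\end{align}
\end{definition}

Taking $f=0$ in~\eqref{eq-S} gives the standing assumption $m_i(0)\ge\alpha$.

\begin{lemma}\label{lem-robust}
Let $K$ be $(\alpha,\delta)$-robust, and put $L=\log(1/\alpha)$. The following hold for $t\ge1$.
\begin{enumerate}
\item $D_t+\delta N(u^{(t)})\le L$.
\item Condition (b) of Theorem~\ref{thm-crit} holds whenever $W\ge1/(2\alpha\delta)$.
\item For $i=i(t)$, we have $-L-\Gamma(u^{(t)})\le(u_i^{(t)})^\circ\le L+kN(u^{(t)})$.
\item If $t\ge k$ and $\Gamma(u^{(s)})\le R$ for $t-k<s\le t$, then
$|\op u^{(t)}|\le(k+1)L+2k^2(R+k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply~\eqref{eq-H} to $u^{(t)}$, with the constant $1-L$ added to one component. Since
$y_+\le e^{y-1}$, the left side is at most $e^{-L}\int p_t\dd\mu=\alpha$. Thus
$D_t+1-L+\delta N(u^{(t)})\le1$.

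(2) Adding~\eqref{eq-H} for $h$ and $-h$ gives $\int\abs{\op h}K\dd\mu\ge2\alpha\delta N(h)$.
Each function $1-m_i^{(t)}$ has mean zero, so the left side of (b) is at most $\eps_tN(h)$.

(3) The identity $m_i^{(t)}=1$ can be written as
\[
 (u_i^{(t)})^\circ=-D_t-\log\int\exp\Bigl(\sum_{l\ne i}(u_l^{(t)})^\circ\Bigr)K\dd\mu_{-i}.
\]
The upper bound follows from $D_t\ge0$ and~\eqref{eq-S}. The lower bound follows from $D_t\le L$
and $K\le1$.

(4) Each potential was last changed at a time in $(t-k,t]$. By (3) and~\eqref{eq-NG}, we get
$|(u_i^{(t)})^\circ|\le L+2k(R+k)$ for every $i$. Finally,
$\op u^{(t)}=D_t+\sum_i(u_i^{(t)})^\circ$.
\end{proof}

We now show that both density hypotheses imply robustness.

\begin{lemma}\label{lem-dense}
Under the hypothesis of Theorem~\ref{thm-dense}, put $\tau=\eta/(8k^3)$. Then $K$ is
$(\alpha,\delta)$-robust with $\alpha=\rho\tau^k$ and $\delta=\eta/(8k)$.
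\end{lemma}

\begin{proof}
Let $G=\{K\ge\rho\}$. By averaging, the section of $G$ at a point $x_i$ has measure at least
$\gamma\ge1/k$. Jensen's inequality on this section bounds the left side of~\eqref{eq-S} below
by $(\rho/k)e^{-kN(f)}$. This proves~\eqref{eq-S}.

For~\eqref{eq-H}, let $J=\int(\op f)_+K\dd\mu$, and define
\[
 q_i=F_i(\tau),\qquad Y_i=(q_i-f_i)_+,\qquad
 a_i=\int Y_i\dd\mu_i,\qquad b_i=\int(f_i-q_i)_+\dd\mu_i .
\]
Let $q,a,b$ be the sums of the $q_i,a_i,b_i$ respectively. Then
\begin{equation}\label{eq-qab}
 E(f)=q-a+b,\qquad N(f)\le2(a+b).
\end{equation}

Let $I$ consist of $\ell$ indices with the largest $a_i$. Put $a^*=\max_{l\notin I}a_l$ and
$\theta=\eta/(2k)$. Viewing the $Y_l$ as independent random variables on $(X,\mu)$, we claim
that
\begin{equation}\label{eq-small}
 \Pr\Bigl[\sum_{l\notin I}Y_l\le(1-\theta)a\Bigr]\ge1-\gamma^*(k,\ell)-\eta/2 .
\end{equation}
This is clear if $a^*=0$. Otherwise, obtain $Y_l'$ by independently replacing each $Y_l$ by $0$
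with probability $\theta$. Apply Theorem~\ref{thm-feige} to the $k-\ell$ variables
$Y_l'/((1-\theta)a^*)$ with $l\notin I$. Since $\sum_{l\notin I}a_l+\ell a^*\le a$, we get
$\sum_{l\notin I}Y_l'\le(1-\theta)a$ with probability at least $1-\gamma^*(k,\ell)$. Some variable
is replaced with probability at most $k\theta=\eta/2$, so~\eqref{eq-small} follows.

For fixed coordinates in $I$, the section of $G$ meets the event in~\eqref{eq-small} in measure
at least $\eta/2$. If also $x_i\in S_i(\tau)$ for all $i\in I$, then $\op f\ge q-(1-\theta)a$ on
this intersection. Since $\rho\tau^\ell\eta/2\ge\alpha$ and $J\ge0$, we obtain
\begin{equation}\label{eq-test1}
 J/\alpha\ge q-(1-\theta)a .
\end{equation}

Next fix $i$. We have $f_l\ge q_l-Y_l$ for all $l$, so the average of $\op f$ over the section
of $G$ at $x_i$ is at least $q+f_i(x_i)-q_i-ka$. Integrating over $x_i\in S_i(\tau)$ and using
the convexity of $y\mapsto y_+$, we get $J\ge(\rho\tau/k)(q+b_i/\tau-ka)_+$. Since
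$\rho\tau/k\ge\alpha$,
\begin{equation}\label{eq-test2}
 J/\alpha\ge q+b_i/\tau-ka .
\end{equation}

Give~\eqref{eq-test1} the weight $1-2k\tau$, and give each of the $k$
inequalities~\eqref{eq-test2} the weight $2\tau$. Since $2k^2\tau=\theta/2$,
\eqref{eq-qab} yields
\[
 J/\alpha\ge q+2b-(1-\theta/2)a\ge E(f)+\frac\theta2(a+b)\ge E(f)+\frac\theta4N(f).
\]
This is~\eqref{eq-H}, because $\delta=\theta/4$.
\end{proof}

Now assume the hypothesis of Theorem~\ref{thm-ext}. Since $\gamma_1\le1$, we have $\eta\le1/k$.
Put
\begin{equation}\label{eq-par}
 \delta=\eta/2,\qquad\alpha=\rho\delta^k,\qquad s_j=j/k-\delta\quad(1\le j\le k-1).
\end{equation}
Then $\delta\le s_1\le1/2$. Fix $i$ and sets $S_{i+j}\subseteq X_{i+j}$ of measure $s_j$.
Starting from $x_i$, choose $x_{i+1},\dots,x_{i+k-1}$ in this order, staying in the sets $G_I$.
At step $j$, the allowed points in $S_{i+j}$ have measure at least $\gamma_j+s_j-1\ge\delta$.
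By Fubini's theorem,
\begin{equation}\label{eq-box}
 \int_{S_{i+1}\times\dots\times S_{i+k-1}}K\dd\mu_{-i}\ge\rho\delta^{k-1}
 \qquad\text{on }X_i .
\end{equation}

\begin{lemma}\label{lem-ext}
Under the hypothesis of Theorem~\ref{thm-ext}, $K$ is $(\alpha,\delta)$-robust with the
parameters~\eqref{eq-par}.
\end{lemma}

\begin{proof}
We use~\eqref{eq-box} with the top sets $S_{i+j}(s_j)$ of $f$. If $f_l$ has mean zero, then
$F_l(s_j)\ge-\norm{f_l}_1/(1-s_j)\ge-k\norm{f_l}_1$. This gives~\eqref{eq-S}.

For~\eqref{eq-H}, also restrict $x_i$ to $S_i(s_1)$. Since $\rho\delta^{k-1}s_1\ge\alpha$, we get
\[
 \frac1\alpha\int(\op f)_+K\dd\mu\ge\frac1{s_1}\int_0^{s_1}F_i+\sum_{j=1}^{k-1}F_{i+j}(s_j).
\]
Average this over $i\in[k]$. The total contribution of a single function $F=F_l$ is
\[
 \frac1{ks_1}\int_0^{s_1}F+\frac1k\sum_{j=1}^{k-1}F(s_j)
 \ge\Bigl(1+\frac\delta{s_1}\Bigr)\int_0^{s_1}F+\int_{s_1}^{1-\delta}F
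 =\int_0^1F+\delta\Bigl(\frac1{s_1}\int_0^{s_1}F-\frac1\delta\int_{1-\delta}^1F\Bigr).
\]
As $F$ is nonincreasing and $s_1,\delta\le1/2$, the last bracket is at least
\[
 2\int_0^{1/2}F-2\int_{1/2}^1F=2\norm{f_l-F(1/2)}_1\ge\norm{f_l^\circ}_1 .
\]
Summing over $l$ proves~\eqref{eq-H}.
\end{proof}

\subsection{Logarithmic Bounds on the Potentials When the Error Is Small}
Lemma~\ref{lem-robust} bounds the potentials by a multiple of $L/\delta$. For extendable
kernels, the next lemma removes the factor $1/\delta$ once the marginals are nearly correct.

\begin{lemma}\label{lem-levels}
Assume the hypothesis of Theorem~\ref{thm-ext}, use the parameters~\eqref{eq-par}, and put
\[
 \zeta=\frac\delta{4k},\qquad\beta=\log\frac{k^k}{\alpha\zeta}.
\]
Let $u$ be a tuple such that $\pi=e^{\op u}K\mu$ is a probability measure, $E(u)\ge0$, and
$\norm{m_i(u)-1}_1\le\zeta$ for all $i$. Then $\Gamma(u)\le k^{2+k^2/2}\beta$.
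\end{lemma}

\begin{proof}
Let $F_i$ and $S_i(\cdot)$ be the rearrangements and top sets of $u$. Define the levels
\[
 c_{i,0}=\log\Bigl(\frac1\zeta\int e^{u_i}\dd\mu_i\Bigr),\qquad
 c_{i,j}=F_i(s_j)\quad(1\le j\le k-1).
\]
Since $E(u)\ge0$, we have $\Gamma(u)\le\sum_ic_{i,0}$. It suffices to bound this sum.

\emph{Step 1: linear inequalities for the levels.}
By Markov's inequality, $\mu_i\{u_i>c_{i,0}\}\le\zeta<s_1$. Hence
\begin{equation}\label{eq-lp1}
 c_{i,0}\ge c_{i,1}\ge\dots\ge c_{i,k-1}\qquad(i\in[k]).
\end{equation}
By~\eqref{eq-box}, we have $1=\pi(X)\ge\alpha\exp(\sum_{j\ge1}c_{i+j,j})\int e^{u_i}\dd\mu_i$.
Hence
\begin{equation}\label{eq-lp2}
 \sum_{j=0}^{k-1}c_{i+j,j}\le\beta\qquad(i\in[k]).
\end{equation}

The nested sets $S_i(s_1)\subseteq\dots\subseteq S_i(s_{k-1})$ cut $X_i$ into parts
$X_{i,0},\dots,X_{i,k-1}$, listed from the top. The first has measure $1/k-\delta$, the last
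has measure $1/k+\delta$, and the others have measure $1/k$. For $\omega\in\{0,\dots,k-1\}^k$,
let $Q_\omega=\prod_iX_{i,\omega_i}$.

Let $Z$ be the set of $x$ such that $u_i(x_i)>c_{i,0}$ for some $i$. Then $\pi(Z)\le2k\zeta$.
Call $\omega$ \emph{heavy} if $\pi(Q_\omega\setminus Z)\ge\zeta k^{-k}$. The cells that are not
heavy have total $\pi$-measure at most $(2k+1)\zeta<1$. On $Q_\omega\setminus Z$ we have
$\op u\le\sum_ic_{i,\omega_i}$. Since $K\le1$, it follows that
\begin{equation}\label{eq-lp3}
 \sum_ic_{i,\omega_i}\ge-\beta\qquad(\omega\text{ heavy}).
\end{equation}

\emph{Step 2: the homogeneous system.}
Keep the set of heavy cells fixed. Let $c'\in\mathbb R^{k^2}$ be any solution
of~\eqref{eq-lp1}--\eqref{eq-lp3} with $\beta$ replaced by $0$. We claim that
$\sum_ic'_{i,0}\le0$.

Let $\varphi_i$ take the value $c'_{i,j}$ on $X_{i,j}$, and put
$V=\sum_i(c'_{i,0}-c'_{i,k-1})\ge0$. Summing~\eqref{eq-lp2} over $i$ gives
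$\sum_{i,j}c'_{i,j}\le0$. Therefore
\[
 \int\op\varphi\dd\pi\le E(\varphi)+\zeta V=\frac1k\sum_{i,j}c'_{i,j}-\delta V+\zeta V
 \le-(\delta-\zeta)V .
\]
On the other hand, $\op\varphi\ge0$ on the heavy cells by~\eqref{eq-lp3}. A heavy cell exists,
and $\op\varphi$ has oscillation $V$, so $\op\varphi\ge-V$ everywhere. Therefore
\[
 \int\op\varphi\dd\pi\ge-(2k+1)\zeta V .
\]
Since $(2k+2)\zeta<\delta$, the two estimates force $V=0$. Then $c'_{i,j}=c'_{i,0}$ for all
$i,j$, and~\eqref{eq-lp2} proves the claim.

\emph{Step 3: Cramer's rule.}
Write~\eqref{eq-lp1}--\eqref{eq-lp3} as $Mc\le d$, where every entry of $d$ is $0$ or $\beta$.
Write $\sum_ic_{i,0}=\langle e,c\rangle$. The rows of $M$ and the vector $e$ are integer vectors
of Euclidean norm at most $\sqrt k$.

By Step 2 and Farkas' lemma, $e$ is a nonnegative combination of rows of $M$. By
Carath\'eodory's theorem, we may use linearly independent rows, so at most $k^2$ of them. By
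Cramer's rule, each coefficient is a ratio of two determinants of order at most $k^2$. The
denominator is a nonzero integer, and the numerator is at most $k^{k^2/2}$ in absolute value by
Hadamard's inequality. Hence $\langle e,c\rangle\le k^2\cdot k^{k^2/2}\beta$.
\end{proof}

\subsection{Combining the Estimates}

\begin{proof}[Proof of Theorem~\ref{thm-ext}]
By Lemma~\ref{lem-ext}, Lemma~\ref{lem-robust} applies with the parameters~\eqref{eq-par}. Take
$\zeta$ and $\beta$ from Lemma~\ref{lem-levels}, put $R=k^{2+k^2/2}\beta$, and let
\[
 W=\max\Bigl\{\frac1{2\alpha\delta},\ \frac{2k}{\zeta^2},\
 \exp\bigl((k+1)L+2k^2(R+k)\bigr)\Bigr\}.
\]
Conditions (a) and (b) of Theorem~\ref{thm-crit} follow from parts (1) and (2) of
Lemma~\ref{lem-robust}.

For (c), let $t>2k$ and $D_t-D_{t-2k}\le1/W$. By~\eqref{eq-l1}, we have
$\Vert m_i^{(s)}-1\Vert_1\le\zeta$ for all $i$ and all $s\in(t-k,t]$. Lemma~\ref{lem-levels}
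gives $\Gamma(u^{(s)})\le R$ for these $s$. Lemma~\ref{lem-robust}(4) then gives
$|\op u^{(t)}|\le\log W$.

Since $2\le k\le1/\eta$, both $L$ and $\beta$ are $O(k\log(1/(\rho\eta)))$. Thus
$\log W\le k^{O(k^2)}\log(1/(\rho\eta))$, and the result follows from Theorem~\ref{thm-crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dense}]
Take $\alpha$ and $\delta$ from Lemma~\ref{lem-dense}. At any time, each potential is either
zero or equal to its value at its last update. By parts (1) and (3) of Lemma~\ref{lem-robust},
every centered potential is therefore at most $L+kL/\delta$. Hence
$\Gamma(u^{(t)})\le2k^2L/\delta$ for all $t$.

By parts (1), (2) and (4) of the same lemma, the conditions of Theorem~\ref{thm-crit} hold with
$\log W=O(k^4L/\delta)$. Here $\delta=\eta/(8k)$ and $L=O(k\log(k/(\rho\eta)))$, which gives the
stated bound.
\end{proof}

\section{Lower bounds}\label{sec-lower}

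\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Label $jn/k$ elements of $[n]$ by $1$ and the others by $0$. Our kernel will depend only on the
labels, and then so do the iterates. We may therefore work on $X_i=\{0,1\}$ with
$\mu_i(1)=j/k$. Define
\[
 K(x)=\mathbf 1[x_1+\dots+x_k\le j].
\]

The uniform measure on $\{x:\sum_ix_i=j\}$ has marginals $\mu_i$, which proves (1). For (2),
take $G_I=\{x\in X_I:\sum_{i\in I}x_i\le j\}$. This gives $\gamma_l=1$ for $l<j$ and
$\gamma_l=1-j/k$ for $l\ge j$. If $j=k-1$, then $K$ vanishes only at $(1,\dots,1)$. So after
fixing $\ell$ coordinates, its zero set has measure at most $(1-1/k)^{k-\ell}$. This proves (3).

For (4), let $\pi_t=p_t\mu$. There are positive numbers $a_1,\dots,a_k$, depending on $t$, such
that $\pi_t(x)$ is proportional to $K(x)\prod_ia_i^{x_i}$. At time $0$ they all equal
$r=j/(k-j)$. Let $e_l$ be the $l$-th elementary symmetric polynomial, and put
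$P_l=e_0+\dots+e_l$. For a vector $y$ of $m\ge j$ positive numbers, double counting gives
\begin{equation}\label{eq-sym}
 j\,e_j(y)\le(m-j+1)\,e_{j-1}(y)\max_ly_l .
\end{equation}

An update of marginal $i$ changes only $a_i$, and it makes the odds of $x_i=1$ equal to $r$.
Let $a_{-i}$ be the vector of the other $k-1$ numbers. By~\eqref{eq-sym}, the new value of $a_i$ is
\[
 r\,\frac{P_j(a_{-i})}{P_{j-1}(a_{-i})}
 \le r\Bigl(1+\frac{e_j(a_{-i})}{e_{j-1}(a_{-i})}\Bigr)\le r+\max_{l\ne i}a_l .
\]
Hence $\max_ia_i\le r(t+1)$ at time $t$. Applying~\eqref{eq-sym} to all $k$ numbers gives
$e_j(a)\le2(t+1)e_{j-1}(a)$. Therefore, for $t\ge1$,
\[
 \pi_t\Bigl\{\sum_ix_i<j\Bigr\}=\frac{P_{j-1}(a)}{P_j(a)}\ge\frac1{2t+3}.
\]
Since $\sum_ix_i\le j$ on the support of $\pi_t$, we conclude that
\[
 j\eps_t\ge\sum_i\frac jk\bigl(1-m_i^{(t)}(1)\bigr)
 =\int\Bigl(j-\sum_ix_i\Bigr)\dd\pi_t\ge\frac1{2t+3}.\qedhere
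\]
\end{proof}

The first $T$ iterates depend continuously on the entries of $K$. So for each $T$, replacing the
zeros by a small enough positive number gives an exactly scalable kernel with the same density
properties and with $\eps_t\ge1/(2j(2t+3))$ for all $1\le t\le T$.

\appendix
\section{Proof of Theorem~\ref{thm-coulomb}}\label{app}

(1) Let $G_I$ consist of the tuples in $X_I$ whose pairwise distances are all at least $r$. A
tuple of $j$ points excludes the union of $j$ open balls of radius $r$. So we may take
\[
 \gamma_j=1-j(1/k-\eta)\ge1-j/k+\eta .
\]
On $G_{[k]}$ we have $K\ge e^{-k^2w(r)/\sigma}$. The claim follows from Theorem~\ref{thm-ext}.

(2) We first check the standing assumption. Choose $k$ points in the support of $\nu$, and
choose $r>0$ so that their pairwise distances are at least $4r$. The open balls of radius $r$
about these points have positive measure. Every point of $\mathbb R^d$ is at distance at least
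$r$ from $k-1$ of these balls. Hence $m_i(0)$ is bounded away from zero.

Suppose that all atoms of $\nu$ have mass less than $1/k$. Then the hypothesis of (1) holds for
some $r,\eta>0$. Indeed, otherwise there are balls of radius $1/n$ and mass greater than
$1/k-1/n$ for all $n$. By tightness, a subsequence of their centers converges, and the limit is
an atom of mass at least $1/k$, a contradiction. So the algorithm converges linearly.

Conversely, suppose that the algorithm converges linearly. By Theorem~\ref{thm-char}, there is a
probability measure $\pi$ with all marginals equal to $\nu$ that has the same null sets as
$K\mu$. Fix $z\in\mathbb R^d$. Since $K$ vanishes when two points coincide, the events
$\{x_i=z\}$ are disjoint up to $\pi$-null sets. The support of $\nu$ contains $k$ distinct points
other than $z$, so with positive $\pi$-probability none of these events occurs. Hence
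\[
 k\,\nu(\{z\})=\sum_i\pi\{x_i=z\}<1 . \qquad\square
\]

\end{document}
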